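# Short proofs of Samart's Mahler measure formulas with several $L$-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samart expressed a Mahler measure in the family $x^3+y^3+1-kxy$ through the $L$-values of three newforms, of levels 27, 36 and 108. We show that the arithmetic in this formula is one Fourier inversion on the group of cube roots of unity. His two formulas for $x^4+y^4+z^4+1+kxyz$ follow in the same way from a group of order two. The proofs use no earlier evaluation of a Mahler measure or of a double lattice sum, no table of class invariants, and no machine computation.

## 1. Introduction

Let $m(P)$ be the mean of $\log|P|$ over the unit torus, and put
$$m_3(t)=3\,m(x^3+y^3+1-t^{1/3}xy),\qquad n_4(s)=4\,m(x^4+y^4+z^4+1+s^{1/4}xyz).$$
Write $q=e^{2\pi i\tau}$ and $\chi_D=\left(\frac D\cdot\right)$, and let $\eta$ be Dedekind's function. For $N=27,36,108$ there is exactly one normalized newform $f_N$ in $S_2(\Gamma_0(N))$. The first two are $f_{27}=\eta(3\tau)^2\eta(9\tau)^2$ and $f_{36}=\eta(6\tau)^4$. The space $S_3(\Gamma_0(12),\chi_{-3})$ is spanned by $g_{12}=\eta(2\tau)^3\eta(6\tau)^3$. Let $g_{48}$ be its twist by $\chi_{-4}$.

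The main results of Samart's paper [S2] in two and in three variables are the following.

**Theorem A.**
$$m_3\big(6-6\sqrt[3]2+18\sqrt[3]4\big)=\tfrac32\big(L'(f_{108},0)+L'(f_{36},0)-3L'(f_{27},0)\big).$$

**Theorem B.** *Put $X=20L'(g_{12},0)+11L'(\chi_{-3},-1)$ and $Y=4L'(g_{48},0)+8L'(\chi_{-4},-1)$. Then*
$$n_4\big(26856+15300\sqrt3\big)=\tfrac5{12}(Y+X),\qquad n_4\big(26856-15300\sqrt3\big)=\tfrac56(Y-X).$$

### Previous proofs

The only proofs of these theorems that I know are Samart's. They start from general formulas of Rodriguez Villegas [RV], Rogers [R1] and Samart [S1] that write the Mahler measure as a lattice sum. The work lies in evaluating that sum.

* For Theorem A, Samart treats each newform by a different method. He uses Rogers's evaluation of $m_3(54)$ [R2] for $f_{36}$, a $q$-series identity from [R2] for $f_{27}$, and a Hecke character for $f_{108}$. He then matches the results by rearranging sums over pairs of residues modulo 6. This takes four lemmas and two auxiliary claims. The parameter is identified from Weber's tables and a numerical approximation.
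* For Theorem B, he combines a lattice-sum identity of Bertin, two entries of the Glasser–Zucker tables, three lemmas of [S1], and Weber's tables.

Later work treats other parameters. Tao and Guo [TG] prove companions of Theorem A by showing that certain theta series lie in $S_2(\Gamma_0(108))$ and writing them as combinations of newforms and oldforms. Zheng [Z] and Menđušić [M] evaluate $n_4$ at further CM points using coset decompositions and class characters.

### What is new

The theorems are Samart's, and the contribution here is the shorter proofs. We write all the $L$-values in each theorem as sums over *the same generators of the same ideals*. The lattice sum can then be read off by orthogonality of characters.

For Theorem A, one short lemma replaces Samart's four lemmas, his two claims and both results from [R2]. It also needs no linear algebra in a space of cusp forms. For Theorem B, a parity decomposition replaces all the quoted lattice-sum identities. In both cases the algebraic parameter is computed exactly in a few lines.

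Orthogonality of Hecke characters is a classical device. In particular, the decomposition (1) below is also used in [M], and the case $u=1$ of our lemma is equivalent to an identity in [TG].

We keep the general lattice formulas as the starting point. The appendix derives them from classical identities, so the proofs of Theorems A and B quote no theorem about Mahler measures. Section 5 treats the remaining pair of evaluations proved in [S2].

## 2. Tools

Put $\omega=e^{2\pi i/3}$, $\mu=\{1,\omega,\omega^2\}$, $\mathcal O=\mathbb Z[\omega]$ and $\mathrm N\alpha=|\alpha|^2$. Congruences between elements of $\mathcal O$ are taken in $\mathcal O$. Every ideal of $\mathcal O$ is principal. The group $(\mathcal O/2)^\times$ is represented by $\mu$, and $(\mathcal O/3)^\times$ by the six units $\pm\mu$. We also have
$$R:=\mathbb Z[\sqrt{-3}]=2\mathcal O\ \sqcup\ (1+2\mathcal O).\tag{1}$$
Terms with zero denominator are omitted from all sums. All sums converge absolutely.

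**Hecke's theorem** [Mi, Theorem 4.8.2]. Take an imaginary quadratic field of discriminant $-d$ and class number one. Let $k\ge2$, and let $\varphi$ be a primitive character modulo an ideal $\mathfrak f$, with $\varphi(u)u^{k-1}=1$ for all units $u$. Then
$$\sum_{(\alpha)\text{ prime to }\mathfrak f}\varphi(\alpha)\,\alpha^{k-1}q^{\mathrm N\alpha}$$
is a newform of weight $k$, level $d\,\mathrm N\mathfrak f$ and character $\chi_{-d}\cdot\varphi|_{\mathbb Z}$.

**The functional equation** [Mi, §§4.3, 4.6]. A newform $f$ of weight $k$ and level $N$ with real coefficients satisfies $f(i/(Ny))=\pm N^{k/2}y^kf(iy)$. If $f(i/\sqrt N)\ne0$, the sign must be $+$, and the Mellin transform gives
$$L'(f,0)=(k-1)!\,\Big(\frac{\sqrt N}{2\pi}\Big)^kL(f,k).\tag{2}$$
Eta quotients have no zeros in the upper half-plane, so they satisfy this condition.

**The lattice formulas** (proved in the appendix). Put
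$$t(\tau)=27+\frac{\eta(\tau)^{12}}{\eta(3\tau)^{12}},\qquad h(\tau)=\frac{\eta(\tau)^{24}}{\eta(2\tau)^{24}},\qquad s(\tau)=h(\tau)+128+\frac{4096}{h(\tau)}.$$
Since $h=q^{-1}\prod_{n\ge1}(1+q^n)^{-24}$, the function $h(iy)$ is positive and increasing. The identity $\eta(i/y)=\sqrt y\,\eta(iy)$ gives $h(i/\sqrt2)=64$. For a lattice $\Lambda\subset\mathbb C$ put
$$H(\Lambda)=\sum_{\alpha\in\Lambda}w(\alpha),\qquad w(\alpha)=\frac{2\operatorname{Re}(\alpha^2)}{|\alpha|^6}+\frac1{|\alpha|^4}.$$
Then
$$m_3(t(iy))=\frac{81\sqrt3\,y}{4\pi^2}\sum_{m,n\in\mathbb Z}\frac{\chi_{-3}(m)\,m}{(m^2+9n^2y^2)^2}\qquad(y>0),\tag{3}$$
$$n_4(s(iy))=\frac{10y}{\pi^3}\Big(4H(\mathbb Z+2iy\mathbb Z)-H(\mathbb Z+iy\mathbb Z)\Big)\qquad(y>1/\sqrt2).\tag{4}$$

## 3. Proof of Theorem A

Write $L_N=L(f_N,2)$.

**Lemma.** *For $u\in\mu$,*
$$T(u):=\sum_{\substack{\alpha\in R\\ \alpha\equiv u\ (3)}}\frac{\alpha}{|\alpha|^4}=\frac u4L_{27}+\frac13L_{36}+\frac{\bar u}3L_{108}.$$

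*Proof.* For $\alpha$ prime to 2, let $\kappa(\alpha)\in\mu$ be its residue modulo 2. For $\alpha$ prime to 3, let $\nu(\alpha)\in\pm\mu$ be its residue modulo 3. The characters
$$\bar\nu,\qquad \bar\kappa\nu^3,\qquad \kappa\nu$$
have conductors $3$, $2\sqrt{-3}$ and $6$. Each sends every unit to its inverse and agrees with $\chi_{-3}$ on integers prime to 6. By Hecke's theorem with $k=2$, they give $f_{27}$, $f_{36}$ and $f_{108}$.

In particular, $L_{27}=\sum_{\beta\equiv1\,(3)}\beta/|\beta|^4$. The elements of $2\mathcal O$ congruent to $u$ modulo 3 are the numbers $-2u\beta$ with $\beta\equiv1\pmod 3$. Hence
$$\sum_{\substack{\alpha\in2\mathcal O\\ \alpha\equiv u\ (3)}}\frac\alpha{|\alpha|^4}=-\frac u8L_{27}.\tag{5}$$
The case $u=1$ shows that the ideals prime to 2 contribute $\frac98L_{27}$ to $L_{27}$.

Let $P(u)$ be the sum in (5) with $1+2\mathcal O$ in place of $2\mathcal O$. Every ideal prime to 6 has exactly one generator $\alpha$ with $\kappa(\alpha)=1$ and $u=\nu(\alpha)\in\mu$. At this generator the three characters take the values $\bar u$, $1$ and $u$. Therefore
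$$\tfrac98L_{27}=\sum_{u\in\mu}\bar uP(u),\qquad L_{36}=\sum_{u\in\mu}P(u),\qquad L_{108}=\sum_{u\in\mu}uP(u).$$
Fourier inversion gives $3P(u)=\frac98uL_{27}+L_{36}+\bar uL_{108}$. By (1), adding (5) to $P(u)$ gives $T(u)$. ∎

**The lattice sum.** Take $\tau_0=i\sqrt3/9$. Pairing $m$ with $-m$ in (3), we get
$$m_3(t(\tau_0))=\frac{243}{2\pi^2}\sum_{\substack{m\equiv1\,(3)\\ n\in\mathbb Z}}\frac m{(n^2+3m^2)^2}.$$
We split the sum according to $n$ modulo 3, using $1+\sqrt{-3}\equiv\omega^2$ and $1-\sqrt{-3}\equiv\omega\pmod3$.

* For $n\equiv1$, put $\alpha=n+m\sqrt{-3}$. These terms sum to $\frac1{\sqrt3}\operatorname{Im}T(\omega^2)=\frac16L_{108}-\frac18L_{27}$.
* The terms with $n\equiv-1$ have the same sum, by the symmetry $n\mapsto-n$.
* For $n=3l$, put $\alpha=m+l\sqrt{-3}$. These terms sum to $\frac19\operatorname{Re}\sum_{u\in\mu}T(u)=\frac19L_{36}$.

Thus
$$m_3(t(\tau_0))=\frac32\cdot\frac{108L_{108}+36L_{36}-3\cdot27L_{27}}{4\pi^2}.$$
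This is the right side of Theorem A, provided that (2) applies to all three forms.

It applies to the eta products $f_{27}$ and $f_{36}$. The $n$th coefficient of $f_{108}$ is a sum over ideals of norm $n$ prime to 6. So it vanishes unless $n\equiv1\pmod6$, and its modulus is at most $\sigma_0(n)\sqrt n\le2n$. At $\tau=i/\sqrt{108}$ we have $q^6=e^{-2\pi/\sqrt3}<1/30$, and hence
$$f_{108}/q\ \ge\ 1-\sum_{j\ge1}2(6j+1)30^{-j}\ >\ 0.$$

**The parameter.** The cubic theta functions
$$a(\tau)=\sum_{\alpha\in\mathcal O}q^{\mathrm N\alpha},\qquad b(\tau)=\frac{\eta(\tau)^3}{\eta(3\tau)},\qquad c(\tau)=\frac{3\eta(3\tau)^3}{\eta(\tau)}$$
satisfy the classical identities [BoBG]
$$a^3=b^3+c^3,\qquad a(\tau)=a(3\tau)+2c(3\tau),\qquad b(\tau)=a(3\tau)-c(3\tau).$$
The first gives $t=27+27b^3/c^3=27a^3/(a^3-b^3)$.

Put $\rho=\sqrt[3]2$. At $3\tau_0=i/\sqrt3$ we have $b=c$, because $\eta(i/\sqrt3)^4=3\eta(i\sqrt3)^4$. So $a=\rho c$ at that point, and the other two identities give $a(\tau_0):b(\tau_0)=(\rho+2):(\rho-1)$. Since $(\rho+2)^3-(\rho-1)^3=9(\rho^2+\rho+1)=9/(\rho-1)$,
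$$t(\tau_0)=3(\rho+2)^3(\rho-1)=6-6\rho+18\rho^2.$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

Put
$$A=L(g_{12},3),\quad B=L(g_{48},3),\quad C=\zeta(2)L(\chi_{-3},2),\quad D=L(\chi_{-4},2)L(\chi_{12},2).$$
The zeta function of $\mathcal O$ is $\zeta\cdot L(\chi_{-3},\cdot)$. So $C=\sum(\mathrm N\mathfrak a)^{-2}$ and $D=\sum\chi_{-4}(\mathrm N\mathfrak a)(\mathrm N\mathfrak a)^{-2}$, summed over the nonzero ideals of $\mathcal O$.

**The lattice sums.** The characters $\kappa$ and $\kappa\cdot(\chi_{-4}\circ\mathrm N)$ have conductors 2 and 4. By Hecke's theorem with $k=3$, they give $g_{12}$ and $g_{48}$, as newforms of levels 12 and 48. Every ideal prime to 2 has exactly two generators in $1+2\mathcal O$, and these ideals contribute $\frac{15}{16}C$ to $C$. Hence
$$U:=\sum_{\alpha\in1+2\mathcal O}w(\alpha)=4A+\tfrac{15}8C,\qquad V:=\sum_{\alpha\in1+2\mathcal O}\chi_{-4}(\mathrm N\alpha)\,w(\alpha)=4B+2D.$$
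The substitution $\alpha\mapsto\omega\alpha$ shows that $\sum_{\alpha\in\mathcal O}\alpha^2/|\alpha|^6=0$, so $H(\mathcal O)=6C$. Since $w(2\alpha)=w(\alpha)/16$, (1) gives
$$H(R)=U+\tfrac6{16}C=4A+\tfrac94C.$$

Let $\Lambda_+=\mathbb Z+2\sqrt{-3}\,\mathbb Z$ and $\Lambda_-=2\mathbb Z+\sqrt{-3}\,\mathbb Z$. Reducing $m^2+3n^2$ modulo 4 shows that
$$\Lambda_\pm=2R\ \sqcup\ \{\alpha\in1+2\mathcal O:\ \chi_{-4}(\mathrm N\alpha)=\pm1\}.$$
Therefore $H(\Lambda_\pm)=\frac1{16}H(R)+\frac12(U\pm V)$, and
$$W_\pm:=4H(\Lambda_\pm)-H(R)=5A+\tfrac{33}{16}C\pm(8B+4D).$$
The two lattices in (4) are $\Lambda_+$ and $R$ when $y=\sqrt3$. They are $R$ and $\frac12\Lambda_-$ when $y=\sqrt3/2$. So
$$n_4\big(s(i\sqrt3)\big)=\frac{10\sqrt3}{\pi^3}W_+,\qquad n_4\big(s(i\sqrt3/2)\big)=-\frac{20\sqrt3}{\pi^3}W_-.\tag{6}$$

Only odd powers of $q$ occur in $g_{12}$, so $g_{48}(\tau)=-i\,g_{12}(\tau+\frac14)$. Thus neither form has a zero, and (2) applies to both. We also use the standard values
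$$\zeta(2)=\frac{\pi^2}6,\qquad L(\chi_{12},2)=\frac{\pi^2}{6\sqrt3},\qquad L'(\chi_{-d},-1)=\frac{d^{3/2}}{4\pi}L(\chi_{-d},2)\quad(d=3,4).$$
Together these give
$$\frac{\sqrt3}{\pi^3}(A,B,C,D)=\Big(\tfrac16L'(g_{12},0),\ \tfrac1{48}L'(g_{48},0),\ \tfrac29L'(\chi_{-3},-1),\ \tfrac1{12}L'(\chi_{-4},-1)\Big).$$
Hence $\sqrt3\,W_\pm/\pi^3=(X\pm Y)/24$, and the right sides of (6) are those of Theorem B.

**The parameters.** The classical relations between $j$ and Weber's functions [Cx, §12] read
$$j(\tau)=\frac{(h(\tau)+256)^3}{h(\tau)^2},\qquad j(2\tau)=\frac{(h(\tau)+16)^3}{h(\tau)}.$$
From $j(\omega)=0$ we get $h(\omega)=-256$, and then $j(i\sqrt3)=j(2\omega)=54000$. The same two relations show that $h_1=h(i\sqrt3/2)$ and $h_2=4096/h(i\sqrt3)$ are roots of
$$(x+16)^3-54000x=(x+256)(x^2-208x+16).$$
Since $h(iy)>64$ for $y>1/\sqrt2$, we have $h_1>64>h_2>0$. So $h_1=104+60\sqrt3$, $h_2=104-60\sqrt3$, and $h_1h_2=16$. Finally,
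$$s(i\sqrt3)=h_2+128+256h_1=26856+15300\sqrt3,$$
$$s(i\sqrt3/2)=h_1+128+256h_2=26856-15300\sqrt3.$$
This proves Theorem B. ∎

## 5. The remaining pair of evaluations

Put $m_2(t)=2\,m(x+x^{-1}+y+y^{-1}+t^{1/2})$. The unique weight 2 newforms on $\Gamma_0(32)$ and $\Gamma_0(64)$ are $f_{32}=\eta(4\tau)^2\eta(8\tau)^2$ and $f_{64}=\eta(8\tau)^8\eta(4\tau)^{-2}\eta(16\tau)^{-2}$. Samart also proves
$$m_2(8\pm6\sqrt2)=L'(f_{64},0)\pm L'(f_{32},0).\tag{7}$$
His proof is a short deduction from two functional equations for $m_2$ and two earlier evaluations. A parity split gives (7) without these four inputs.

We quote the following formula from [RV]. If $\lambda$ is the modular lambda function and $\tau$ lies in the closed geodesic triangle with vertices $0,\frac12,i\infty$, then
$$m_2\Big(\frac{16}{\lambda(2\tau)}\Big)=\frac{32\operatorname{Im}\tau}{\pi^2}\sum_{m,n\in\mathbb Z}\chi_{-4}(m)\frac{\operatorname{Re}(m+4n\tau)}{|m+4n\tau|^4}.$$
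We have $\lambda(i)=\frac12$, $\lambda(\tau/2)=4\sqrt{\lambda(\tau)}/(1+\sqrt{\lambda(\tau)})^2$ and $1/\lambda(\tau+1)=1-1/\lambda(\tau)$. So the points $\tau=\frac i4$ and $\tau=\frac12+\frac i4$ give
$$m_2(8\pm6\sqrt2)=\frac{16}{\pi^2}\sum_{\substack{m\equiv1\,(4)\\ n\in\mathbb Z}}\frac{(\pm1)^n\,m}{(m^2+n^2)^2}.$$

By Hecke's theorem for $\mathbb Z[i]$, the sum of $\alpha q^{\mathrm N\alpha}$ over $\alpha\equiv1\pmod{2+2i}$ is $f_{32}$, and the sum over $\alpha\equiv1,\,1+2i\pmod4$ is $f_{64}$. The terms with $n$ even therefore sum to $L(f_{64},2)$.

For $n$ odd we may take $n\equiv1\pmod4$ and double. Then $m+ni=(1+i)\alpha$ with $\alpha\equiv1\pmod{2+2i}$. These terms sum to $\pm2\operatorname{Re}\big(\frac{1+i}4\big)L(f_{32},2)=\pm\frac12L(f_{32},2)$. Now (2) gives (7). ∎

## Appendix. Proof of (3) and (4)

These formulas are not new, and we follow the method of [RV] and [R1]. Let $\tau=iy$ and $\theta=q\,d/dq$. We show that both sides of each formula are $-\log q+o(1)$ as $q\to0$ and have the same derivative.

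**The right sides.** For $v>0$, Poisson summation gives
$$\sum_{m\in\mathbb Z}\frac1{(m+\xi)^2+v^2}=\frac\pi v\Big(1+2\sum_{k\ge1}e^{-2\pi kv}\cos2\pi k\xi\Big).$$
Differentiating in $\xi$, once at $\xi=\frac13$ and twice at $\xi=0$, we get
$$\sum_m\frac{\chi_{-3}(m)\,m}{(m^2+9v^2)^2}=\frac{2\sqrt3\,\pi^2}{27v}\sum_{k\ge1}\chi_{-3}(k)\,k\,e^{-2\pi kv},$$
$$\sum_m w(m+iv)=\sum_m\frac{3m^2-v^2}{(m^2+v^2)^3}=-\frac{4\pi^3}v\sum_{k\ge1}k^2e^{-2\pi kv}.$$
These identities evaluate the rows $n\ne0$ of the lattice sums. The rows $n=0$ are $2L(\chi_{-3},3)=8\pi^3/(81\sqrt3)$ and $6\zeta(4)=\pi^4/15$. So the right sides of (3) and (4) equal
$$-\log q+9\sum_{k,n\ge1}\frac{\chi_{-3}(k)\,k}n\,q^{kn}\qquad\text{and}\qquad-\log q+80\sum_{k,n\ge1}\frac{k^2}n\big(q^{kn}-2q^{2kn}\big).$$
Applying $-\theta$ turns these into
$$G:=1-9\sum_{k,n\ge1}\chi_{-3}(k)k^2q^{kn}\qquad\text{and}\qquad\tfrac13\big(4E_4(2\tau)-E_4(\tau)\big),$$
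where $E_4=1+240\sum_{k,n\ge1}k^3q^{kn}$.

**The left sides.** In the stated ranges of $y$ we have $t>27$ and $s>256$, so the last monomial of each polynomial dominates on the torus. Factor it out, expand the logarithm and take constant terms:
$$m_3(t)=\log t-\sum_{n\ge1}\frac{(3n)!}{n\,n!^3}\,t^{-n},\qquad n_4(s)=\log s-\sum_{n\ge1}\frac{(4n)!}{n\,n!^4}\,s^{-n}.$$
Both are $-\log q+o(1)$, because $qt\to1$ and $qs\to1$. To differentiate them we use Ramanujan's identities in signatures 3 and 4 ([BeBG]; see also [Co, Chapters 3–4]).

*Signature 3.* With $x=27/t$ and $z={}_2F_1(\frac13,\frac23;1;x)$, the identities are
$$\theta x=x(1-x)z^2,\qquad G=(1-x)z^3.$$
The series above gives $t\,m_3'(t)=z$. Hence $-\theta m_3=z\,\theta x/x=G$, which proves (3).

*Signature 4.* With $x=64/(h+64)$ and $z={}_2F_1(\frac14,\frac34;1;x)$, the identities are
$$\theta x=x(1-x)z^2,\qquad E_4(\tau)=(1+3x)z^4,\qquad E_4(2\tau)=\big(1-\tfrac34x\big)z^4.$$
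Here $x<\frac12$ and $s=64/(x(1-x))$. By Clausen's formula and Gauss's quadratic transformation,
$$s\,n_4'(s)={}_3F_2\big(\tfrac14,\tfrac12,\tfrac34;1,1;4x(1-x)\big)=z^2.$$
Hence
$$-\theta n_4=z^2\,\theta\log\big(x(1-x)\big)=(1-2x)z^4=\tfrac13\big(4E_4(2\tau)-E_4(\tau)\big),$$
which proves (4). ∎
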